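# The universal R-matrix of untwisted quantum affine superalgebras and of quantum affine gl(M|N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang computed the universal R-matrix of quantum affine $\mathfrak{gl}(1|1)$ from orthogonal PBW bases and asked for the case $\mathfrak{gl}(M|N)$. We answer this for all $M,N$. We also prove a product formula of Khoroshkin–Tolstoy type for the untwisted affinization of every basic classical Lie superalgebra, including the orthosymplectic and exceptional ones, for every choice of simple roots and away from roots of unity.

## 1. Results

### 1.1. Previous work and what is new

Khoroshkin and Tolstoy [KT] stated a product formula for the universal R-matrices of quantum affine algebras and superalgebras. For untwisted affine Lie algebras a complete proof is due to Damiani [Da], building on Beck [Be]. In the super case the formula is widely used, for example in [Ra, WLZ], and low-rank cases are worked out in [Ga, KLT]. Imaginary root vectors for $D(2,1;a)^{(1)}$ are studied in [HSTY].

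Zhang [Z2] proved the formula for the RTT algebra of $\mathfrak{gl}(1|1)$ and left $\mathfrak{gl}(M|N)$ open. The most general complete proof I know is due to S.-M. Lee [Le]. It treats the generalized quantum group attached to $\widehat{\mathfrak{sl}}(M|N)$ when $M\ne N$, $q$ is an indeterminate, and no two adjacent finite simple roots are odd.

* **Theorem A** covers all untwisted types: besides type A, it includes $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $F(4)$ and $G(3)$. The simple roots are arbitrary, and $q$ need not be generic.
* **Theorem B** covers Zhang's RTT algebra for all $M,N$, including $M=N$, with a closed formula in Gauss coordinates. It contains the main theorem of [Z2]. It also shows that Zhang's Hopf pairing is degenerate exactly when $M=N+1$, and that a renormalized pairing is always nondegenerate.

The main new step is a uniform determination of the imaginary root vectors and their pairing (§§4–5). It uses neither Serre relations nor a Drinfeld presentation. Twisted types are not treated.

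### 1.2. Conventions

We work over $\mathbb C$ and write $q^t=e^{\hbar t}$ for a fixed $\hbar\in\mathbb C$. Let $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$ have positive cone $Q_+$, height function $\operatorname{ht}$, a symmetric bilinear form $(\cdot|\cdot)$ and a parity $p$. Put
$$\chi(\beta,\gamma)=(-1)^{p(\beta)p(\gamma)}q^{(\beta|\gamma)},\qquad \chi_{ij}=\chi(\alpha_i,\alpha_j).$$
Let $\sigma(\beta)=1$ for even $\beta$ and $\sigma(\beta)=\sqrt{-1}$ for odd $\beta$. The degree of an element $x$ is written $|x|$.

As in [Lu], a *twisted bialgebra* is a connected $Q_+$-graded algebra with finite-dimensional components and a graded coproduct $r(x)=\sum x_{(1)}\otimes x_{(2)}$. The coproduct must be multiplicative for $(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd$. A *pairing* of two twisted bialgebras is a graded bilinear form with $\langle1,1\rangle=1$ that makes the product on each side adjoint to $r$ on the other.

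Each algebra $U$ below is the Drinfeld double of Hopf superalgebras $U^0U^+$ and $U^0U^-$, with the two copies of the torus $U^0$ identified. Here $U^\pm$ are twisted bialgebras, $U^-$ is graded by minus the weight, and
$$\Delta(x)=\sum x_{(1)}\otimes k_{|x_{(1)}|}^{-1}x_{(2)},\qquad \Delta^{\rm cop}(y)=\sum y_{(1)}\otimes k_{|y_{(1)}|}y_{(2)}\qquad(x\in U^+,\ y\in U^-).$$
The Hopf pairing $\varphi$ follows [Z2]. With $\Delta a=\sum a_1\otimes a_2$,
$$\varphi(a,bb')=(-1)^{p(b)p(b')}\sum\varphi(a_1,b)\varphi(a_2,b'),\qquad \varphi(aa',b)=\sum\varphi(a',b_1)\varphi(a,b_2).$$
It satisfies $\varphi(kx,k'y)=\varphi(k,k')\varphi(x,y)$ for $k,k'\in U^0$. Hence $\langle x,y\rangle=\sigma(|x|)\varphi(x,y)$ is a pairing of twisted bialgebras.

We use the standard double construction [Lu, Ta, Y1]. If the pairing of $U^+$ with $U^-$ is nondegenerate, then
$$\mathcal R=\mathcal K\,\Theta,\qquad \Theta=\sum_x\sigma(|x|)^{-1}x\otimes x^*$$
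is a universal R-matrix. Here $\{x\}$ and $\{x^*\}$ are dual homogeneous bases for $\langle\,,\rangle$, and $\mathcal K$ acts on weights $\omega\otimes\omega'$ by $q^{-(\omega|\omega')}$. This means that the identities
$$\mathcal R\Delta(u)=\Delta^{\rm cop}(u)\mathcal R,\qquad(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$$
hold degree by degree.

Put $(a)_v=1+v+\dots+v^{a-1}$ and $\exp_v(Z)=\sum_a Z^a/(a)_v!$, with the convention $\exp_{-1}(Z)=1+Z$.

### 1.3. All untwisted types

Let $\mathfrak g$ be one of
$$\mathfrak{sl}(m|n)\ (m\neq n),\quad\mathfrak{gl}(n|n)\ (n\ge2),\quad\mathfrak{osp}(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3),$$
where $m,n\ge1$. Let $\Phi_0$ be its root system, $\{\alpha_i\}_{i\in I_0}$ any base, $Q_0$ the root lattice and $\theta$ the highest root. Put $Q=Q_0\oplus\mathbb Z\delta$, with $\delta$ even and $(\delta|Q)=0$. Set $\alpha_0=\delta-\theta$ and $I=I_0\cup\{0\}$.

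We assume that **$q^{(\alpha|\beta)}$ is not a root of unity whenever $\alpha,\beta\in\Phi_0$ and $(\alpha|\beta)\ne0$.** Except for $D(2,1;a)$, this just says that $q$ is not a root of unity.

The free algebra on generators $e_i$ $(i\in I)$ is a twisted bialgebra with $r(e_i)=e_i\otimes1+1\otimes e_i$. It has a symmetric pairing with $\langle e_i,e_j\rangle=\delta_{ij}$. Let $\mathbf f$ be its quotient by the radical.

The quantum affine superalgebra $U=U_q(\hat{\mathfrak g})$ is generated by $k_\gamma$ $(\gamma\in Q)$ and two copies $x\mapsto x^\pm$ of $\mathbf f$, with
$$k_\gamma e_i^\pm k_\gamma^{-1}=q^{\pm(\gamma|\alpha_i)}e_i^\pm,\qquad[e_i^+,e_j^-]=\delta_{ij}\sigma(\alpha_i)^{-1}(k_{\alpha_i}^{-1}-k_{\alpha_i}).$$
Up to rescaling the generators, this is the usual definition through the radical. See [Y2] for Serre-type presentations.

Let $\Phi$ be the set of $\beta\in\Phi_0+\mathbb Z\delta$ with $\beta/2\notin\Phi_0+\mathbb Z\delta$, and let $\Phi_+=\Phi\cap Q_+$. Choose an additive map $\lambda:Q\to\mathbb R$ with kernel $\mathbb Z\delta$ and $\lambda(\alpha_i)>0$ for $i\in I_0$. The *slope* $\mu=\lambda/\operatorname{ht}$ totally orders $\Phi_+$.

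Call $i\in I_0$ *black* if $\alpha_i$ is odd and non-isotropic. For $i,j\in I_0$ and $n\ge1$, put $b_{ij}=(\alpha_i|\alpha_j)$, $\{b\}_n=q^{nb}-q^{-nb}$, and
$$C_{ij}(n)=\begin{cases}\{2b_{ii}\}_n-\{b_{ii}\}_n&\text{if }i=j\text{ is black},\\ \{b_{ij}\}_n&\text{otherwise.}\end{cases}$$
Let $I'=I_0$, except that for $\mathfrak{gl}(n|n)$ we delete one end node. Let $C'(n)$ be the submatrix indexed by $I'$.

**Theorem A.**

1. For $\beta\in\Phi_+$, the orthogonal complement of $\sum_{\mu(\gamma)<\mu(\beta)}\mathbf f_\gamma\mathbf f_{\beta-\gamma}$ in $\mathbf f_\beta$ is a line. It is spanned by a vector $e_\beta$ with $\langle e_\beta,e_\beta\rangle=1$.

2. For $i\in I_0$ and $n\ge1$, put $y_{i,n}=e_{n\delta-\alpha_i}$ and
$$\psi_{i,n}=\chi_{ii}^{1/2}e_iy_{i,n}-\chi_{ii}^{-1/2}y_{i,n}e_i,\qquad\sum_{n\geq1} h_{i,n}z^n=\log\Big(1+\sum_{n\geq1}\psi_{i,n}z^n\Big).$$
The signs of the $y_{i,n}$ can be chosen so that the $h_{i,n}$ commute and $\langle h_{i,n},h_{j,n}\rangle=C_{ij}(n)/n$. The matrices $C'(n)$ are invertible.

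3. The monomials in the $e_\beta$ and the $h_{i,n}$ $(i\in I')$, ordered by increasing slope and with exponents at most 1 for isotropic $\beta\in\Phi_+$, form a basis of $\mathbf f$. Monomials with different exponents of the $e_\beta$ are orthogonal.

4. Put $\Theta_\beta=\exp_{\chi(\beta,\beta)}\big(\sigma(\beta)^{-1}e_\beta^+\otimes e_\beta^-\big)$. With products in order of increasing slope,
$$\mathcal R=\mathcal K\prod_{\mu(\beta)<0}\Theta_\beta\cdot\exp\Big(\sum_{n\ge1}\sum_{i,j\in I'}n\,(C'(n)^{-1})_{ij}\,h_{i,n}^+\otimes h_{j,n}^-\Big)\cdot\prod_{\mu(\beta)>0}\Theta_\beta .$$

The $e_\beta$ can be computed recursively by Gram–Schmidt, since $e_\beta$ is orthogonal to the other basis monomials of degree $\beta$.

### 1.4. The RTT algebra

Now let $n=M+N\ge2$ and let $q$ not be a root of unity. Indices $i\le M$ are even and the others are odd. Put
$$(\epsilon_i|\epsilon_j)=(-1)^{p(i)}\delta_{ij},\qquad q_i=q^{(\epsilon_i|\epsilon_i)},\qquad \kappa_i=q_i-q_i^{-1}.$$
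The Perk–Schultz matrix is
$$R(z,w)=\sum_i(zq_i-wq_i^{-1})E_{ii}\otimes E_{ii}+(z-w)\sum_{i\ne j}E_{ii}\otimes E_{jj}+\sum_{i<j}\big(z\kappa_iE_{ji}\otimes E_{ij}+w\kappa_jE_{ij}\otimes E_{ji}\big).$$

The algebra $U$ of [Z1, Z2] is generated by the coefficients of
$$S(z)=\sum s_{ij}^{(m)}z^m\otimes E_{ij},\qquad T(z)=\sum t_{ij}^{(m)}z^{-m}\otimes E_{ij}\qquad(m\geq0).$$
The relations are $R_{23}(z,w)A_{12}(z)B_{13}(w)=B_{13}(w)A_{12}(z)R_{23}(z,w)$ for $(A,B)=(S,S),(T,T),(T,S)$, together with $s_{ji}^{(0)}=t_{ij}^{(0)}=0$ for $i<j$ and $k_i:=s_{ii}^{(0)}=(t_{ii}^{(0)})^{-1}$. The coproduct is $S\mapsto S_{13}S_{23}$, $T\mapsto T_{13}T_{23}$.

Let $U^+$ be generated by the $k_i^{-1}s_{ij}^{(m)}$ and $U^-$ by the $t_{ji}^{(m)}k_i$. Both elements have degree $\epsilon_i-\epsilon_j+m\delta$. The simple roots are $\epsilon_i-\epsilon_{i+1}$ and $\delta-\epsilon_1+\epsilon_n$, and we put $k_{\epsilon_i-\epsilon_j+m\delta}=k_ik_j^{-1}$.

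For $c\in\{0,1\}$, the algebra $U$ is the double for the Hopf pairing given by
$$\sum\varphi_c(s_{ij}(w),t_{ab}(z))\,E_{ab}\otimes E_{ij}=\frac{R(z,w)}{zq^c-wq^{-c}}.\tag{1}$$
The case $c=1$ is Zhang's pairing [Z1, §3.1]. The same proof applies to $c=0$, because the scalar denominator cancels from the Yang–Baxter equation and the RTT relations. This freedom is noted in [Z2, §3].

Put $k=\sum k_i\otimes E_{ii}$ and take Gauss decompositions in the superalgebra $U\otimes\operatorname{End}\mathbb C^{M|N}$:
$$k^{-1}S(z)=F^+H^+E^+,\qquad T(z)k=F^-H^-E^-.$$
Here $F^\pm$ is lower unitriangular, $E^\pm$ is upper unitriangular, and $H^\pm$ is diagonal with entries $H_i^\pm(z)=\exp\sum_{m\ge1}a_{i,\pm m}z^{\pm m}$.

Let $\beta=\epsilon_a-\epsilon_b+m\delta\in Q_+$ with $a\ne b$. Define $X_\beta$ as the coefficient of $z^m$ in the $(a,b)$ entry of $F^++E^+$. Define $Y_\beta$ as the coefficient of $z^{-m}$ in the $(b,a)$ entry of $F^-+E^-$.

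Order these $\beta$ by $\mu=\lambda/\operatorname{ht}$, where $\lambda(\beta)=\epsilon_a-\epsilon_b\in\mathbb R^n$ and $\mathbb R^n$ is ordered lexicographically. The $a_{i,\pm m}$ have slope $0$. Finally, put
$$\Gamma_{ij}(m)=q^{-2cm}-1+\begin{cases}-(q^m-q^{-m})^2&i<j,\\1-q_i^{-2m}&i=j,\\0&i>j.\end{cases}$$

**Theorem B.** The ordered monomials in the $X_\beta,a_{i,m}$ form a basis of $U^+$, and those in the $Y_\beta,a_{i,-m}$ form a basis of $U^-$. In both, odd elements have exponent at most 1. Monomials with different real-root exponents are orthogonal, and
$$\varphi_c(X_\beta,Y_\beta)=\kappa_a,\qquad\varphi_c(a_{i,m},a_{j,-m})=\Gamma_{ij}(m)/m.$$
On $U^+\times U^-$, the pairing $\varphi_0$ is always nondegenerate, and $\varphi_1$ is nondegenerate if and only if $M\ne N+1$.

In the nondegenerate cases, with $\Theta_\beta=\exp_{\chi(\beta,\beta)}(\kappa_b^{-1}X_\beta\otimes Y_\beta)$,
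$$\mathcal R=\mathcal K\prod_{\mu(\beta)<0}\Theta_\beta\cdot\exp\Big(\sum_{m\ge1}\sum_{i,j}m\,(\Gamma(m)^{-1})_{ji}\,a_{i,m}\otimes a_{j,-m}\Big)\cdot\prod_{\mu(\beta)>0}\Theta_\beta .$$

For $M=N=c=1$ this is the formula of [Z2], up to a central factor in $\mathcal K$.

## 2. Slopes

This section is a Harder–Narasimhan argument. Such factorizations appear in Baumann [Ba, §2] for graded bialgebras and in Neguţ [Ne] for shuffle algebras. We prove the version we need.

Let $\lambda$ be any additive map from $Q$ to a totally ordered real vector space, and let $\mu=\lambda/\operatorname{ht}$. The *left degrees* of a homogeneous $x$ are the nonzero degrees that occur in the first factor of $r(x)$. *Right degrees* are defined using the second factor.

Call $x$ *semistable* if its left degrees have slope $\ge\mu(|x|)$. Equivalently, its right degrees have slope $\le\mu(|x|)$. Call $x$ *stable* if equality holds only for the degree $|x|$ itself. Since $r$ is multiplicative, $1$ and the semistable elements of slope $\nu$ span a subalgebra. In $\mathbf f$ we denote it by $\mathbf f[\nu]$.

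Any pairing of twisted bialgebras satisfies
$$\langle xx',yy'\rangle=\sum\chi(|x_{(2)}|,|x'_{(1)}|)\langle x_{(1)},y_{(1)}\rangle\langle x'_{(1)},y_{(2)}\rangle\langle x_{(2)},y'_{(1)}\rangle\langle x'_{(2)},y'_{(2)}\rangle.\tag{2}$$

**Lemma 1.** The following hold for any pairing, possibly degenerate.

(a) If $x_a,y_a$ lie in the subalgebras of slope $\nu_a$, with $\nu_1<\dots<\nu_s$, then $\langle x_1\cdots x_s,y_1\cdots y_s\rangle=\prod\langle x_a,y_a\rangle$.

(b) If $x,y$ are stable of degree $\beta$, then $\langle x^a,y^a\rangle=(a)_{\chi(\beta,\beta)}!\,\langle x,y\rangle^a$.

(c) Suppose $x_a,y_b$ are stable of one slope and $\chi$ is trivial on their degrees. Then $\langle x_1\cdots x_s,y_1\cdots y_t\rangle$ vanishes for $s\ne t$, and equals the permanent of $(\langle x_a,y_b\rangle)$ for $s=t$.

*Proof.* For (a), apply (2) with $x=x_1$ and $y=y_1$. Their right degrees have slope $\le\nu_1$, while the left degrees of the remaining products have slope $>\nu_1$. So the two middle factors force degree zero. Now induct on $s$.

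For (b) and (c), pair $r(x_1\cdots x_s)$ with $y_1\otimes y_2\cdots y_t$. By stability, only the terms of $\prod(x_a\otimes1+1\otimes x_a)$ contribute. By stability again, $y_1$ is orthogonal to any product of two or more $x_a$. Both formulas follow by induction. ∎

In the super tensor product, for $|x|=|y|=\beta$ and $|x'|=|y'|=\gamma$, we have
$$\big(\sigma(\beta)^{-1}x\otimes y\big)\big(\sigma(\gamma)^{-1}x'\otimes y'\big)=\sigma(\beta+\gamma)^{-1}xx'\otimes yy'.$$
So once ordered monomials in stable elements are known to be bases, Lemma 1(a) factors $\Theta$ by slopes. Case (b) contributes
$$\exp_{\chi(\beta,\beta)}\Big(\frac{x\otimes y}{\sigma(\beta)\langle x,y\rangle}\Big).$$
Case (c), for commuting even generators, contributes the exponential of the canonical element of their span. Thus both product formulas follow from the other assertions of the theorems, together with stability and commutativity of the imaginary generators.

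**Proposition 2.** Multiplication in order of increasing slope is an isometric isomorphism $\bigotimes_\nu\mathbf f[\nu]\to\mathbf f$. In particular, each $\mathbf f[\nu]$ is nondegenerate.

*Proof.* We prove this in degree $\gamma$ by induction on the height. Subtracting $\mu(\gamma)\operatorname{ht}$ from $\lambda$, we may assume $\lambda(\gamma)=0$.

Let $D\subset\mathbf f_\gamma$ be spanned by the ordered products that involve at least two slopes. By induction and Lemma 1(a), $D$ is nondegenerate and is the isomorphic image of the corresponding part of the tensor product. By nondegeneracy of $\mathbf f$,
$$\mathbf f[0]_\gamma=J^\perp,\qquad\text{where } J=\sum_{\lambda(\beta)<0}\mathbf f_\beta\mathbf f_{\gamma-\beta}.$$
It suffices to prove $J=D$. Clearly $D\subset J$.

Conversely, take $ab$ of degree $\gamma$ with $\lambda(|a|)<0$, and induct on $\lambda(|a|)$, which takes finitely many values. We may assume that $a$ and $b$ are ordered products. If $a$ ends in a factor of positive slope, regard that factor as part of $b$. If $b$ begins with a factor of negative slope, regard it as part of $a$. Either move lowers $\lambda(|a|)$. If neither move applies, $ab$ is already ordered and lies in $D$. ∎

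Let $L$ be the span of the ordered products of slopes $<0$, and $\bar L$ the span of those of slopes $\le0$. For homogeneous $x$,
$$\begin{aligned}x\in L&\iff\lambda<0\text{ on all right degrees of }x,\\ x\in\bar L&\iff\lambda\le0\text{ on all right degrees of }x.\end{aligned}\tag{3}$$
The forward implications follow from multiplicativity of $r$. Conversely, each condition makes $x$ orthogonal to the ordered products whose last factor has an excluded slope, and Proposition 2 applies. By (3) and coassociativity, $r(L)\subset\mathbf f\otimes L$ and $r(\bar L)\subset\mathbf f\otimes\bar L$.

## 3. Real roots

We use three known facts.

**(F1)** [Se, FSS] The contragredient superalgebra with base $\{\alpha_i\}_{i\in I}$ has roots $\Phi_0+\mathbb Z\delta$ and the nonzero multiples of $\delta$. Any base $\Pi$ can be reflected at $\alpha\in\Pi$ to the base
$$\Pi'=\{-\alpha\}\cup\{\beta+m_{\alpha\beta}\alpha:\beta\in\Pi,\ \beta\ne\alpha\}.$$
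Among the positive elements of $\Phi$, this only replaces $\alpha$ by $-\alpha$. For non-isotropic $\alpha$, we have $m_{\alpha\beta}=-2(\alpha|\beta)/(\alpha|\alpha)$, which is even if $\alpha$ is odd. For isotropic $\alpha$, we have $m_{\alpha\beta}=1$ if $(\alpha|\beta)\ne0$, and $m_{\alpha\beta}=0$ otherwise.

**(F2)** By the list of Dynkin diagrams [FSS], the graph on $I_0$ with an edge whenever $b_{ij}\ne0$, $i\neq j$, is connected and has at most one cycle. Such a cycle is a triangle, and on it $b_{ij}+b_{jk}+b_{ik}=0$.

For $\beta\in\Phi$, put $Z_\beta=1+e^\beta$ if $\beta$ is isotropic and $Z_\beta=(1-e^\beta)^{-1}$ otherwise. Let $\mathbf f_\Pi$ be defined like $\mathbf f$, but from the base $\Pi$. It is the Nichols algebra of the diagonal braiding $\chi$ on $\Pi$.

**(F3)** (Heckenberger's reflection theorem [He].) Define $\Pi'$ using
$$m_{\alpha\beta}=\min\{m\ge0:(m+1)_v\,(v^m\chi(\alpha,\beta)^2-1)=0\},\qquad v=\chi(\alpha,\alpha).$$
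Then $\operatorname{ch}\mathbf f_\Pi/Z_\alpha=\operatorname{ch}\mathbf f_{\Pi'}/Z_{-\alpha}$.

By our assumption on $q$, the integers $m_{\alpha\beta}$ in (F1) and (F3) agree.

**Proposition 3.** We have $\operatorname{ch}\mathbf f=\rho\prod_{\beta\in\Phi_+}Z_\beta$, where $\rho\in1+e^\delta\mathbb Z[[e^\delta]]$ does not depend on the base.

*Proof.* Define $\rho_\Pi$ by this formula for each base $\Pi$. By (F1) and (F3), it is unchanged by reflections. So its support lies in the positive cone of every base reachable by reflections.

The hyperplanes $\beta=0$, for $\beta\in\Phi$, are locally finite in the half-space $\delta>0$ of $\operatorname{Hom}(Q,\mathbb R)$. Each reachable base defines a chamber in this half-space, and reflections cross its walls. Hence every chamber is reached. An element of the support is therefore nonnegative on the whole half-space, so it is a multiple of $\delta$. ∎

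Take any real $\lambda$ with $\lambda(\delta)=0$ and $\lambda(\alpha_i)>0$ for $i\in I_0$. The factorization of a series by slopes is unique, as one sees by taking logarithms. So Propositions 2 and 3 give
$$\operatorname{ch}\mathbf f[0]=\rho,\qquad\operatorname{ch}\mathbf f[\nu]=\prod_{\mu(\beta)=\nu}Z_\beta\quad(\nu\ne0).\tag{4}$$

Suppose $\ker\lambda=\mathbb Z\delta$. Then degrees of equal slope are proportional. Each $\beta\in\Phi_+$ is indivisible in $Q$, since it belongs to a base. Hence $\mathbf f[\mu(\beta)]_\beta$ is a nondegenerate line of stable elements. This proves Theorem A(1). By Lemma 1(b) and (4), the permitted powers of $e_\beta$ form a basis of $\mathbf f[\mu(\beta)]$.

It remains to determine $H=\mathbf f[0]$.

## 4. The imaginary subalgebra

By (4), the degrees of $L$ are sums of roots $n\delta-\alpha$, where $n\ge1$ and $\alpha\in\Phi_0$ is positive. Since $r(L)\subset\mathbf f\otimes L$, criterion (3) shows that $L$ is the same for all $\lambda$ allowed in (4). The same holds for $\bar L$, and hence for $H$, which is the part of $\bar L$ in degrees $\mathbb Z\delta$.

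We may therefore take $\lambda=\ell$, where $\ell(\delta)=0$ and $\ell(\alpha_i)=1$ for $i\in I_0$. From now on $i,j\in I_0$. By (4):

* the part of $\bar L$ with $\ell=0$ is $H$;
* the part of $L$ with $\ell=-1$ has orthonormal basis $\{y_{i,n}\}$;
* for $\gamma\in Q_0$, the space $L_{\delta-\gamma}$ is a nondegenerate line if $\gamma$ is a positive root, and is zero otherwise.

Write $r^{a,b}$ for the component of $r$ in $\ell$-bidegree $(a,b)$. On $H$ only the components $r^{a,-a}$ with $a\ge0$ occur. By (3) and coassociativity, $r^{0,0}(H)\subset H\otimes H$. Since $\chi(\delta,\cdot)=1$, the coproduct $r^{0,0}$ makes $H$ an ordinary connected graded Hopf algebra. It is self-dual under $\langle\,,\rangle$.

### 4.1. Degree δ

Let $\partial_i$ be adjoint to left multiplication by $e_i$. It preserves $L$ and $\bar L$, and
$$\partial_i(xx')=\partial_i(x)x'+\chi(\alpha_i,|x|)\,x\,\partial_i(x').$$
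Put $\operatorname{ad}_ix=e_ix-\chi(\alpha_i,|x|)xe_i$, so that $\psi_{i,n}=\chi_{ii}^{1/2}\operatorname{ad}_iy_{i,n}$.

**Lemma 4.**

(a) $\operatorname{ad}_jy_{i,n}\in H$, and it vanishes for $j\ne i$.

(b) If $w\in L_{\delta-\gamma}$ with $\gamma\in Q_0$ and $\ell(\gamma)\ge2$, then $\operatorname{ad}_jw\in L$.

(c) For $z\in\bar L$, we have $\langle\operatorname{ad}_ix,z\rangle=\langle x,\partial_iz\rangle$. If $x$ and $\operatorname{ad}_jx'$ lie in $\bar L$, then
$$\langle\operatorname{ad}_ix,\operatorname{ad}_jx'\rangle=\chi_{ij}\langle\partial_jx,\partial_ix'\rangle+\delta_{ij}\big(1-\chi(\alpha_i,|x'|)^2\big)\langle x,x'\rangle.\tag{5}$$

*Proof.* The terms $x\otimes e_j$ cancel in $r(\operatorname{ad}_jx)$. So every right degree of $\operatorname{ad}_jx$ is $\eta$ or $\eta+\alpha_j$, where $\eta$ is a right degree of $x$.

In (a), $\ell(\eta)\le-1$, so the element lies in $H$. For $j\ne i$ its degree is not in $\mathbb Z\delta$, so it vanishes.

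In (b), $\eta$ is a nonzero degree of $L$ and $\eta\le\delta-\gamma$. Hence $\eta=\delta-\gamma'$ with $\gamma'\in Q_0$ and $\gamma'\ge\gamma$. So $\ell(\eta)\le-2$, and (3) applies.

In (c), $\langle xe_i,z\rangle=0$ because $\alpha_i$ is not a right degree of $z$. This gives the first assertion. Apply it twice, together with the identity
$$\partial_i\operatorname{ad}_jx'=\chi_{ij}\operatorname{ad}_j\partial_ix'+\delta_{ij}(1-\chi(\alpha_i,|x'|)^2)x',$$
to obtain (5). ∎

Put $u_i=\psi_{i,1}$.

**Lemma 5.**

(a) For $i\ne j$, $\langle u_i,u_j\rangle^2=(\chi_{ij}-\chi_{ij}^{-1})^2$.

(b) For black $i$ and $v=\chi_{ii}$, $\langle u_i,u_i\rangle=(1+v^{-1})(v^2-v^{-1})$.

(c) On a triangle $\{1,2,3\}$, $\prod_{i<j}\langle u_i,u_j\rangle=\prod_{i<j}\{b_{ij}\}_1$.

In particular, every $u_i$ is nonzero.

*Proof.* In this proof write $y_i=y_{i,1}$.

(a) Apply (5) to $\langle u_i,u_j\rangle$ and to the norm of $\operatorname{ad}_jy_i=0$. This gives
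$$\langle u_i,u_j\rangle=\chi_{ii}^{1/2}\chi_{jj}^{1/2}\chi_{ij}\langle\partial_jy_i,\partial_iy_j\rangle,\qquad\chi_{jj}\langle\partial_jy_i,\partial_jy_i\rangle=\chi_{ij}^{-2}-1.\tag{6}$$
Both $\partial_jy_i$ and $\partial_iy_j$ lie in $L_{\delta-\alpha_i-\alpha_j}$, which has dimension at most 1. So the square of their pairing is the product of their norms, which proves (a).

(b) Take a unit vector $w\in L_{\delta-2\alpha_i}$. Then $\partial_iw=0$, since $3\alpha_i$ is not a root. Lemma 4 gives $\operatorname{ad}_iw=ty_i$ with $t^2=1-v^{-4}$, and $\partial_iy_i=tw$. By (5),
$$\langle u_i,u_i\rangle=v(vt^2+1-v^{-2})=(1+v^{-1})(v^2-v^{-1}).$$

(c) Let $\{i,j,k\}=\{1,2,3\}$. The space $L_{\delta-\alpha_j-\alpha_k}$ is nonzero by (6). Choose a unit vector $w_i$ in it. By Lemma 4 there are scalars $t_{ji}$ with
$$\operatorname{ad}_jw_i=t_{ji}y_k,\qquad\partial_jy_k=t_{ji}w_i.$$
Also $\operatorname{ad}_iw_i=0$, because $L$ vanishes in its degree. Put $z_i=\partial_iw_i$. Then (5) and (F2) give
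$$t_{ji}t_{ij}=\chi_{ij}\langle z_i,z_j\rangle,\qquad\chi_{ii}\langle z_i,z_i\rangle=(\chi_{ij}\chi_{ik})^{-2}-1=q^{2b_{jk}}-1.$$
The $z_i$ lie in one line, so $\prod_{i<j}\langle z_i,z_j\rangle=\prod_i\langle z_i,z_i\rangle$. Multiplying the first formula of (6) over the three edges gives
$$\prod_{i<j}\langle u_i,u_j\rangle=(\chi_{12}\chi_{13}\chi_{23})^2\prod_i\chi_{ii}\langle z_i,z_i\rangle=\prod_{i<j}(q^{2b_{ij}}-1).$$
This is (c), because $b_{12}+b_{13}+b_{23}=0$.

Finally, each node either has a neighbour or is the black node of $\mathfrak{osp}(1|2)$. So $u_i\ne0$ by (a) or (b). ∎

### 4.2. All degrees

Put $\psi_{i,0}=1$ and $\psi_i(z)=\sum_{n\geq0}\psi_{i,n}z^n$.

**Proposition 6.** The signs of the $y_{i,n}$ with $n\ge2$ can be chosen so that
$$r^{0,-1}(y_{i,n})=\sum_{m=1}^n\psi_{i,n-m}\otimes y_{i,m},\qquad r^{0,0}\psi_i(z)=\psi_i(z)\otimes\psi_i(z),\tag{7}$$
$$[h,y_{i,n}]=\langle h,u_i\rangle y_{i,n+1}\qquad(h\in H_\delta).\tag{8}$$
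The algebra $H$ is the symmetric algebra on the span $P$ of the $h_{i,n}$. The elements of $P$ are primitive for $r^{0,0}$, and $P$ is nondegenerate.

*Proof.* **Step 1: matrix coefficients.** Since $r(L)\subset\mathbf f\otimes L$, the component $r^{0,-1}(y_{i,n})$ is a sum of terms $d\otimes y_{j,m}$. Each $d$ lies in $H$, by coassociativity and (3). Comparing degrees forces $j=i$. Dropping the index $i$, write
$$r^{0,-1}(y_n)=\sum_{m=1}^nd_{n,m}\otimes y_m,$$
and put $d_{n,0}=\psi_{i,n}$. Then $d_{n,n}=1$ and
$$r^{0,0}(d_{n,m})=\sum_{s=m}^nd_{n,s}\otimes d_{s,m}\qquad(0\le m\le n).\tag{9}$$
For $m\ge1$ this is coassociativity. For $m=0$ it follows by expanding $r(\operatorname{ad}_iy_n)$.

**Step 2: the $\psi_{i,n}$ generate $H$.** The primitive elements of $H_{n\delta}$ form the orthogonal complement of the decomposable elements. So it suffices to show that a primitive $b\in H_{n\delta}$ orthogonal to all $\psi_{i,n}$ is zero.

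The proper right degrees of $b$ have $\ell<0$, so $\partial_ib\in L_{n\delta-\alpha_i}$. Hence
$$\partial_ib=\langle b,\operatorname{ad}_iy_{i,n}\rangle y_{i,n}=0.$$
Also $\alpha_0$ is not a left degree of $b$, since $\ell(\alpha_0)<0$. Thus $b$ is orthogonal to every word, and $b=0$.

**Step 3: a recursion.** Fix $i$ and $h\in H_\delta$, and put $u^{(n)}=d_{n+1,n}$ for $n\ge0$. For $n\geq 1$ we have $r^{-1,0}[h,y_n]=[h,y_n]\otimes1$, so $[h,y_n]\in L$. Pairing with $y_{n+1}$ gives
$$[h,y_n]=\langle h,u^{(n)}\rangle y_{n+1}.\tag{10}$$
For degree reasons,
$$r^{0,0}h=h\otimes1+1\otimes h,\qquad r^{1,-1}h=\sum_j\chi_{jj}^{-1/2}\langle h,u_j\rangle\,e_j\otimes y_{j,1}.$$
Apply $r^{0,-1}$ to (10). The left side becomes
$$[r^{0,0}h,\,r^{0,-1}y_n]+[r^{1,-1}h,\,y_n\otimes1].$$
In the twisted product, $[e_j\otimes y_{j,1},y_n\otimes1]=\chi_{ij}\operatorname{ad}_jy_n\otimes y_{j,1}$. By Lemma 4(a), the second commutator is therefore $\langle h,u^{(0)}\rangle d_{n,0}\otimes y_1$. Comparing coefficients of $y_m$ yields
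$$\langle h,u^{(n)}\rangle d_{n+1,m}-\langle h,u^{(m-1)}\rangle d_{n,m-1}=[h,d_{n,m}]\qquad(1\le m\le n).\tag{11}$$

For $m=n$ and all $h$, this says $u^{(n)}\otimes u^{(n)}=u^{(n-1)}\otimes u^{(n-1)}$. Hence $u^{(n)}=\pm u^{(n-1)}$. Choose the signs of $y_2,y_3,\dots$ successively so that every $u^{(n)}$ equals $u^{(0)}=u_i$. This gives (8).

**Step 4: translation invariance.** We show that $d_{n,m}=\psi_{i,n-m}$, for all $i$ at once, by induction on $s=n-m$. The cases $s\le1$ are done.

Assume the claim for differences less than $s$. By (9), $r^{0,0}\psi_{i,n}$ is symmetric for $n\le s$. By Step 2, $H$ is cocommutative in degrees up to $s\delta$. By self-duality it is also commutative in those degrees.

So the right side of (11) vanishes when $n+1-m=s$. By Lemma 5 we can choose $h$ with $\langle h,u_i\rangle\ne0$. Then $d_{n+1,m}=d_{n,m-1}$, which completes the induction.

This proves (7) and shows that $H$ is commutative and cocommutative. By the Milnor–Moore theorem, $H$ is the symmetric algebra on its primitive elements. The $h_{i,n}$ are primitive by (7), and they generate $H$, so they span the primitive elements. Finally, $P$ is orthogonal and complementary to the decomposable elements, so it is nondegenerate. ∎

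## 5. The Gram matrix

Put
$$G^{ij}(z)=\sum_{s\ge0}G^{ij}_sz^s=\chi_{ij}\sum_s\langle\psi_{i,s},\psi_{j,s}\rangle z^s,$$
and let $G^{ij}_s=0$ for $s<0$. By Lemma 1(c),
$$G^{ij}(z)=\chi_{ij}\exp\sum_n\langle h_{i,n},h_{j,n}\rangle z^n.\tag{12}$$

For $a+b=c+d$ we claim
$$\langle y_{i,a}y_{j,b},\,y_{i',c}y_{j',d}\rangle=\delta_{ii'}\delta_{jj'}\delta_{ac}+\delta_{ij'}\delta_{ji'}G^{ij}_{a-d}.\tag{13}$$
Indeed, the proper left degrees of any $y_{i,n}$ have $\ell\ge0$, and its right degrees have $\ell\le-1$. So in (2), $x'_{(1)}$ is either $1$ or all of $x'$. The first case gives the first term of (13). By (7), the second case gives the second term.

The known dimensions of $L$ bound the ranks of the matrices (13). These bounds will determine $G^{ij}$.

### 5.1. The case i ≠ j

Write $G=G^{ij}$ and $v=\chi_{ij}$. The elements $y_{i,a}y_{j,n-a}$ and $y_{j,n-a}y_{i,a}$, for $1\le a<n$, have Gram matrix
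$$\begin{pmatrix}1&\Omega\\\Omega^t&1\end{pmatrix},\qquad\Omega_{ad}=G_{a-d}.$$
Its rank is $n-1+\operatorname{rank}(1-\Omega\Omega^t)$. By (4), $\dim L_{n\delta-\alpha_i-\alpha_j}\le n$. So $1-\Omega\Omega^t$ has rank at most 1 for every $n$.

These matrices are the truncations of the coefficient matrix of
$$W(z,w)=\frac{1-G(z)G(w)}{1-zw},$$
a kernel familiar from the theory of Schur functions. Hence
$$W(z,w)W(0,0)=W(z,0)W(0,w).$$
If $b_{ij}=0$, then $v^2=1$, and this identity forces $G=v$. Otherwise it rearranges to
$$(G(z)-v)(G(w)-v)=zw\,(1-vG(z))(1-vG(w)).$$
So $(G-v)/(1-vG)=\pm z$. Since $v=\pm q^{b_{ij}}$, we obtain
$$\frac{G^{ij}(z)}{\chi_{ij}}=\frac{1-\varepsilon_{ij}q^{-b_{ij}}z}{1-\varepsilon_{ij}q^{b_{ij}}z},\qquad\varepsilon_{ij}=\varepsilon_{ji}=\pm1.$$

Replacing $y_{i,n}$ by $(-1)^ny_{i,n}$ for one $i$ preserves Proposition 6. It changes $\varepsilon_{ij}$ on every edge at $i$. By Lemma 5(c), the product of the signs around a triangle is $1$. By (F2) we can therefore make all signs $+1$. Then (12) gives $\langle h_{i,n},h_{j,n}\rangle=\{b_{ij}\}_n/n$.

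### 5.2. The case i = j

Drop the index $i$ and put $v=\chi_{ii}$. Take $n=2$, $3$ or $4$ according as $\alpha_i$ is isotropic, even or black. By (4), $\dim L_{n\delta-2\alpha_i}=n-2$ in each case. So there is a nontrivial relation
$$\sum_{d=1}^{n-1}\xi_d\,y_{n-d}y_d=0.$$
Put $\xi(z)=\sum\xi_dz^{d-1}$ and $\xi^*(z)=z^{n-2}\xi(1/z)$. Pairing the relation with each $y_ay_{n-a}$ and using (13) gives
$$G\xi+\xi^*\equiv0\pmod{z^{n-1}}.$$

Now commute the relation with some $h\in H_\delta$ satisfying $\langle h,u_i\rangle=1$. By (8), this gives a new relation, with $(n,\xi)$ replaced by $(n+1,(1+z)\xi)$. Iterating shows that $G\xi+\xi^*$ vanishes to every order. Thus
$$G=-\xi^*/\xi,\qquad G(0)=v.$$

* If $\alpha_i$ is isotropic, then $\xi$ is constant, and $G/v=1$.
* If $\alpha_i$ is even, then $\xi$ is proportional to $1-vz$. So $G/v=(1-v^{-1}z)/(1-vz)$, with $v=q^{b_{ii}}$.
* If $i$ is black, then $\xi_3=-v\xi_1$. We have $\xi_1\ne0$, since otherwise $G=-1\ne v$. So we may take $\xi=1+tz-vz^2$. Then $G_1=-t(1+v)$. Also $G_1=v\langle u_i,u_i\rangle$, so Lemma 5(b) gives $t=v^{-1}-v^2$. Hence
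$$\frac Gv=\frac{(1-v^{-2}z)(1+vz)}{(1-v^2z)(1+v^{-1}z)},\qquad v=-q^{b_{ii}}.$$

In all three cases, (12) gives $\langle h_{i,n},h_{i,n}\rangle=C_{ii}(n)/n$.

### 5.3. Invertibility

By Proposition 6, $\dim P_{n\delta}=\operatorname{rank}C(n)$. Hence
$$\rho=\prod_n(1-e^{n\delta})^{-\operatorname{rank}C(n)}.$$
By Proposition 3 the rank does not depend on the base, so we may compute it in a convenient base. Write $\{b\}=\{b\}_n$.

Consider the chain $\epsilon_1-\epsilon_2,\dots,\epsilon_{l-1}-\epsilon_l$, with $(\epsilon_a|\epsilon_a)=d_a=\pm1$ and $s=\sum d_a$. Its determinant $D_l$ satisfies $D_{l+1}=\{d_l+d_{l+1}\}D_l-\{1\}^2D_{l-1}$. By induction,
$$D_l=d_1\cdots d_l\,\{1\}^{l-2}\{s\}.$$
This settles type A for every base. The determinant vanishes only when $s=0$, and deleting an end node then makes $s=\pm1$.

For the other types, expansion along an end node, or direct calculation, gives the following.

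| $\mathfrak g$ | base | $\pm\det C(n)$ |
|---|---|---|
| $\mathfrak{osp}$, odd orthogonal dimension | the chain and the black root $\epsilon_l$ | $\{1\}^{l-1}(\{s+d_l\}-\{s\})$ |
| $\mathfrak{osp}$, even orthogonal dimension | the chain and $2\epsilon_l$ | $\{1\}^{l-2}\{2\}(\{s+2d_l\}-\{s\})$ |
| $D(2,1;a)$ | three isotropic roots | $2\{b_{12}\}\{b_{13}\}\{b_{23}\}$ |
| $G(3)$ | distinguished, $\alpha_1$ odd | $\{b_{12}\}^2\{b_{33}\}$ |
| $F(4)$ | distinguished, $\alpha_1$ odd | $\{b_{12}\}^2\{b_{34}\}\{3b_{34}\}$ |

All of these are nonzero. For the first two rows, use
$$\{a\}-\{b\}=q^{-na}(q^{n(a-b)}-1)(q^{n(a+b)}+1).$$

So $C'(n)$ is invertible and has the same rank as $C(n)$. Therefore $H=\mathbb C[h_{i,n}:i\in I',\,n\ge1]$. Together with §§2–3, this proves Theorem A. ∎

## 6. Proof of Theorem B

**Step 1: stability.** The Gauss coordinates of $S$ and $T$ differ from those of $k^{-1}S$ and $Tk$ only by torus factors. These factors do not affect left or right degrees.

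Let $FKE$ be the Gauss decomposition of $S$ or $T$, with entries $f_{ji},K_i,e_{ij}$. Use primes for the two tensor factors, and let $E'F''=\tilde F\tilde K\tilde E$ be the Gauss decomposition. Uniqueness of the decomposition of $F'K'E'F''K''E''$ gives
$$\Delta F=F'K'\tilde FK'^{-1},\qquad\Delta K=K'\tilde KK'',\qquad\Delta E=K''^{-1}\tilde EK''E''.$$
Row $i$ of $\tilde E$ depends only on the first $i$ rows of $E'F''$. So the first tensor factors of $\Delta e_{ij}$ lie in the algebra generated by the coefficients of the $e_{ab}$ with $a\le i$. Likewise, the second tensor factors of $\Delta f_{ji}$ lie in the algebra generated by the coefficients of the $f_{ba}$ with $a\le i$.

Let $\beta=\epsilon_i-\epsilon_j+m\delta$ with $i<j$, and recall that $r$ on $U^-$ comes from $\Delta^{\rm cop}$. A proper left degree of $X_\beta$ or $Y_\beta$ is then a sum of roots $\epsilon_a-\epsilon_b+m'\delta$ with $a<b$, $a\le i$, and height less than $\operatorname{ht}\beta$. Each such root has slope greater than $\mu(\beta)$ in the lexicographic order. So $X_\beta$ and $Y_\beta$ are stable. For $\beta=\epsilon_j-\epsilon_i+m\delta$, the same argument applies to right degrees.

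Applying the counit to either tensor factor sends $\tilde K$ to $1$. Hence $r(H_i^\pm)\equiv H_i^\pm\otimes H_i^\pm$ modulo terms whose left degree has positive slope. Taking logarithms shows that the $a_{i,\pm m}$ are stable. Lemma 1 now gives the asserted orthogonality.

**Step 2: the pairings.** The map $\pi(y)=\sum\varphi_c(s_{ij}(w),y)E_{ij}$ is a representation of $U^0U^-$. Let $\{v_i\}$ be the standard basis and put $D=zq^c-wq^{-c}$. By (1), for $i<j$,
$$D\pi(t_{ji}(z))=z\kappa_iE_{ij},\qquad D\pi(t_{ij}(z))=w\kappa_jE_{ji}.$$
The operator $D\pi(t_{jj}(z))$ acts by $zq_j-wq_j^{-1}$ on $v_j$, and by $z-w$ on the other basis vectors.

Perform Gaussian elimination on $D\pi(T(z))$. The $i$-th pivot acts by $z-w$ on $v_b$ for $b>i$. So the $i$-th step leaves the remaining off-diagonal entries unchanged. From each remaining diagonal entry $(b,b)$ it subtracts
$$(-1)^{p(i)+p(b)}\frac{zw\kappa_i\kappa_b}{z-w}E_{ii}=\frac{zw(q-q^{-1})^2}{z-w}E_{ii}.$$
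Consequently
$$\pi(F^-_{ji})=\frac{z\kappa_i}{z-w}E_{ij},\qquad\pi(E^-_{ij})=\frac{w\kappa_j}{z-w}E_{ji}.$$
In the second formula, the torus factors in $E^-_{ij}=k_i^{-1}e_{ij}k_j$ contribute $q^{-c}q^c=1$. With $t=w/z$, the eigenvalue of $\pi(H_j^-(z))$ on $v_i$ is
$$\frac1{1-q^{-2c}t}\times\begin{cases}(1-q^2t)(1-q^{-2}t)/(1-t)&i<j,\\1-q_i^{-2}t&i=j,\\1-t&i>j.\end{cases}\tag{14}$$

The entries of $k^{-1}S=F^+H^+E^+$ are sums of products in order of increasing slope. So Lemma 1(a) gives, for $\beta=\epsilon_a-\epsilon_b+m\delta$,
$$\varphi_c(X_\beta,Y_\beta)=\varphi_c(s_{ab}^{(m)},Y_\beta)=\kappa_a.$$
It also gives $\varphi_c(H_i^+(w),H_j^-(z))=\varphi_c(s_{ii}(w),H_j^-(z))$, which is (14). By Lemma 1(c), the logarithm of (14) is $\sum_m\varphi_c(a_{i,m},a_{j,-m})t^m$. This yields $\Gamma(m)$.

For $c=0$, the matrix $\Gamma(m)$ is triangular with nonzero diagonal. So in each degree the ordered monomials have an invertible Gram matrix for $\varphi_0$. In particular, they are linearly independent.

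**Step 3: spanning.** We straighten monomials in the RTT generators, as Gow and Molev [GM] do in the even case. Let $A_{ij}$ be the span of the coefficients of $s_{ij}(z)$, and let $A_i=\sum_jA_{ij}$. If $(z-w)X(z,w)$ has coefficients in a given subspace, then so does the power series $X$.

For $i\ne a$, the $E_{ij}\otimes E_{ab}$ entry of the RTT relation expresses $(z-w)s_{ij}(z)s_{ab}(w)$ with coefficients in $A_aA_i$. So $A_iA_a\subset A_aA_i$. Similarly, the $E_{ij}\otimes E_{ib}$ entry with $j\ne b$ gives $A_{ib}A_{ij}\subset A_{ij}A_{ib}$. Monomials can therefore be sorted by matrix position.

Within one position, write $s_a=s_{ij}^{(a)}$ and $s_{-1}=0$. The $E_{ij}\otimes E_{ij}$ entry says that the $s_a$ commute if they are even. If they are odd, it says
$$q_is_bs_a+q_i^{-1}s_as_b=q_is_{a-1}s_{b+1}+q_i^{-1}s_{b+1}s_{a-1}.$$
For $b\ge a$, the indices on the right have the same sum and a larger sum of squares. Since $q+q^{-1}\ne0$, descending induction on the sum of squares shows that strictly increasing monomials span.

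Thus $U^+$ is spanned by ordered monomials in the $k_i^{-1}s_{ij}^{(m)}$ of nonzero degree, with odd exponents at most 1. These generators have the same degrees and parities as the $X_\beta$ and $a_{i,m}$. So the independent monomials of Step 2 are a basis. The same argument applies to $U^-$.

It follows that $\varphi_0$ is nondegenerate. By Lemma 1, commutators of the $a_{i,m}$ lie in its radical, so they vanish. The same holds for the $a_{i,-m}$.

**Step 4: Zhang's normalization.** Let $c=1$ and $x=q^{2m}$. The matrix $\Gamma(m)/(1-x)$ has entries $1$ above the diagonal and $x^{-1}$ below it. Its diagonal entries are $0$ at even indices and $1+x^{-1}$ at odd indices.

A matrix with diagonal entries $d_i$, constant entries $a$ above the diagonal, and constant entries $b\neq a$ below it has determinant
$$\frac{a\prod(d_i-b)-b\prod(d_i-a)}{a-b}.$$
Hence
$$\det\Gamma(m)=(-1)^M(1-x)^{M+N}\,\frac{x^{-M}-x^{-N-1}}{1-x^{-1}}.$$
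This vanishes exactly when $M=N+1$. By Step 3 and Lemma 1, $\varphi_1$ is degenerate exactly in that case.

In the nondegenerate cases the product formula follows from §2, since
$$\sigma(\beta)\langle X_\beta,Y_\beta\rangle=(-1)^{p(\beta)}\kappa_a=\kappa_b.\qquad∎$$
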